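# The exact scope of Kamp's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamp's theorem says that Until and Since express every first-order property of Dedekind complete linear time. Gabbay, Hodkinson and Reynolds extended it to flows whose gaps are all isolated. We extend it to every class of flows that avoids one pattern, which we call a broken zebra. The condition is also necessary for flows that do not embed the real line, and hence for all countable and all scattered flows. We then characterise the individual first-order formulas that Until and Since can express over arbitrary linear time, and show that this property is decidable.

## 1. Introduction

A *flow* is a linear order. A *word* is a flow, possibly empty, with an interpretation of finitely many atoms. FO is the first-order logic of words. TL is the temporal logic built from atoms, ⊤, Boolean connectives and the strict modalities U and S. Thus φ U ψ holds at t if some *witness* s > t satisfies ψ and φ holds on (t,s), and S is the mirror image.

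TL is *expressively complete* over a class 𝒞 of flows if every FO formula φ(x) is equivalent to a single TL formula on all words with flow in 𝒞.

### Previous results

- Kamp [K] proved expressive completeness over Dedekind complete flows. Rabinovich [R1] gave a short proof.
- Gabbay, Hodkinson and Reynolds [GHR1, GHR2] extended this to flows with only isolated gaps. They also showed that it can fail at non-isolated gaps. In particular, it fails over ℚ. This is the strongest extension for TL itself that I know of.
- Stavi's theorem [GHR1, GHR2, R2] covers all flows, but adds two modalities to the logic.
- Over countable words, definability in FO [CS] and in its two-variable fragment [MS] is decidable. Adsul, Sarkar and Sreejith [ASS] describe a fragment of temporal logic by block products.

To my knowledge, there was no necessary and sufficient condition for Kamp's theorem even on countable flows, and no algorithm for TL-definability over all flows or over ℚ.

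### New results

We write M ≡ₖ N if M and N satisfy the same FO sentences of quantifier rank at most k. Ordered sums of words are written ∑Mᵢ or by juxtaposition. For nonempty A, the word A^ζ is the sum of copies of A indexed by ℤ. The words A^ω and A^{ω∗} are defined likewise, where ∗ reverses an order. An *interval* is any convex set.

**Definition.** A *k-zebra* in a flow is an interval decomposed as ∑_{i∈I} Yᵢ, with a colouring c: I → {0,1}, such that:

1. between any two indices of one colour lies an index of the other colour;
2. for some flows A₀, A₁, we have Yᵢ ≡ₖ (A_{c(i)})^ζ for all i.

The zebra is *broken* if some index with at least k indices on each side lacks an immediate successor or lacks an immediate predecessor.

The pattern generalises the counterexample of [GHR1].

**Theorem 1.** Let 𝒞 be a class of flows.

(a) If, for some k, no flow in 𝒞 contains a broken k-zebra, then TL is expressively complete over 𝒞.

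(b) If ℝ does not embed in any flow in 𝒞, the converse holds.

(c) It is decidable whether TL is expressively complete over the flows satisfying a given FO sentence.

A broken 2-zebra has a gap that is a limit of gaps. So (a) contains both Kamp's theorem and its extension to isolated gaps. Section 5 shows that (a) also covers gaps of arbitrarily high Cantor–Bendixson rank, and that the restriction in (b) cannot be dropped.

The second theorem concerns a single formula. A *marked word* is a word with one distinguished point. A *context* C is a countable word in which some positions are holes and possibly one other position is marked. The word C[u] is obtained by putting u in every hole.

Let u, v be countable words, both marked or both unmarked. Write u ≈_φ v if φ(x) has the same truth value at the marks of C[u] and C[v], for every context C for which these words have exactly one mark.

Fix a = A^ζ and b = B^ζ. An *{a,b}-word* is a possibly empty sum of copies of a and b, called its *blocks*. It is *mixed* if it is unmarked and has blocks of both sorts. Two {a,b}-words are *matched* if both are unmarked, or both are marked at copies of the same point of a, or of b.

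**Theorem 2.** Let φ(x) be an FO formula of quantifier rank k, and let n = 2ᵏ. Then φ is equivalent to a TL formula over all flows if and only if

  eⁿ w fⁿ ≈_φ eⁿ w′ fⁿ  (Z)

for all nonempty countable A, B and all countable {a,b}-words e, f, w, w′ with e, f mixed and w, w′ matched.

This condition is decidable. It is also decidable whether φ is equivalent to a TL formula over ℚ.

## 2. Preliminaries

We use the following published facts. On marked words, ≡ₖ means agreement at the marks on all formulas ψ(x) of rank at most k.

**(F1)** The relation ≡ₖ has finitely many classes. Each is FO-definable and has a countable member. The relation is compatible with arbitrary sums, marked or not. Also Mⁿ ≡ₖ M^{n+1} for n ≥ 2ᵏ. See [Ro].

**(F2)** FO satisfiability over words is decidable [LL, Ra], so the ≡ₖ-classes can be listed. If words M₁,…,M_p are substituted for the letters of a word s over {1,…,p}, the class of the result is computable from the classes of s and the Mᵢ [FV]. In particular, the classes of A^ζ, A^ω and A^{ω∗} are computable from that of A.

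**(F3)** (Stavi's theorem.) Let P Uˢ Q hold at t if there is a gap g > t such that P holds on (t,g), P fails arbitrarily soon after g, and Q holds for a while after g. Then TL with Uˢ and its mirror image is expressively complete over all flows.

A *component* of θ is a maximal interval on which θ holds. The formula

  ⟨θ⟩ξ := θ ∧ (ξ ∨ θ U (θ∧ξ) ∨ θ S (θ∧ξ))

says that ξ holds somewhere in the current θ-component. A TL formula can also be *relativised*, that is, evaluated in the current θ-component regarded as a word on its own. To do so, recursively replace φ U ψ by (θ∧φ) U (θ∧ψ), and likewise for S. We write Gφ for ¬(⊤ U ¬φ) and Hφ for its mirror image.

The *depth* of a TL formula is its nesting depth of modalities. The *m-type* of a point is the set of TL formulas of depth at most m true there. There are finitely many m-types, and each is defined by a formula of depth at most m.

Write M ∼ₘ N if M and N realise the same m-types. For marked words, require also that the marks have the same m-type. Note that ≡_{2m+1} implies ∼ₘ.

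**Lemma 1.** The relation ∼ₘ is compatible with arbitrary sums, marked or not.

*Proof.* Let M = ∑Mᵢ and M′ = ∑M′ᵢ with Mᵢ ∼ₘ M′ᵢ. For each φ of depth at most m we construct formulas φᵢ, of no greater depth, such that φ holds in M at a point of Mᵢ exactly when φᵢ holds there in Mᵢ. The same formulas will work for M′.

Atoms and Boolean connectives are immediate. For U put

  (φ U ψ)ᵢ = (φᵢ U ψᵢ) ∨ (Gφᵢ ∧ cᵢ).

Here cᵢ is the truth value of: "for some j > i, the formula ψⱼ ∧ Hφⱼ holds somewhere in Mⱼ, and φ_l holds throughout M_l whenever i < l < j". This value is the same for M and M′. The case of S is symmetric. ∎

Let N⁺φ hold at t if φ holds at t and the φ-component of t is immediately followed by a nonempty interval on which φ fails. Let N⁻ be the mirror image, and let TL⁺ be TL with N⁺ and N⁻. The next lemma is a variant of the unary basis in [GHR1].

**Lemma 2.** TL⁺ is expressively complete over all flows.

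*Proof.* By (F3) and symmetry, it suffices to express P Uˢ Q. The formula

  γ = (P U P) ∧ ¬GP ∧ ¬(P U (¬P ∨ ¬(P U ⊤)))

says that P holds up to a gap g and fails arbitrarily soon after it. Let D = ⟨P⟩¬Q, and suppose P ∧ γ holds at t.

Then Q holds for a while after g if and only if both P∨Q and ¬D do. The condition on P∨Q is expressed at t by (P∨Q) U ¬P. The condition on ¬D is expressed by N⁺D if D holds at t, and by (¬D) U ¬P otherwise. In each case the other formula is false. So P Uˢ Q is equivalent to

  P U [P ∧ γ ∧ ((P∨Q) U ¬P) ∧ (N⁺D ∨ ((¬D) U ¬P))]. ∎

Let Φ be a finite set of TL⁺ formulas that contains the atoms and is closed under subformulas. The *Φ-type* of a point is the set of members of Φ true there. A nonempty word is *Φ-homogeneous* if every Φ-type it realises occurs strictly before and strictly after every point. Define *m-homogeneous* in the same way using m-types.

**Lemma 3.** A Φ-homogeneous word Y realises the same Φ-types as A^ζ, for some interval A of Y. In particular, if Y is m-homogeneous then Y ∼ₘ A^ζ for some interval A.

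*Proof.* Choose y < y′ of the same Φ-type such that all realised types occur in (y,y′). Put A = [y,y′). We show by induction that each formula of Φ has the same value at z ∈ A in Y as at all copies of z in A^ζ.

By symmetry, it suffices to treat χ = φ U ψ and χ = N⁺φ. If φ holds throughout Y, then N⁺φ is false throughout both words. In that case φ U ψ is true throughout both if ψ is realised, and false throughout both otherwise.

If φ does not hold throughout Y, it fails in (y,y′). So the value of χ at y is determined by the values of its arguments on [y,y′]. Hence χ has the same value at y, at y′, and at every copy of y. Its value at any z ∈ A is determined by its arguments on [z,y′] together with its value at y′. ∎

We will repeatedly use **periodicity**: if A^ζ is an interval of a word, shifting that interval by one period is an automorphism of the word. So a formula true somewhere in the interval is true cofinally and coinitially in it.

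**Lemma 4.**

(a) If u and v are each a concatenation of m+1 mixed words, and w, w′ are matched, then uwv ∼ₘ uw′v.

(b) Any two nonempty {a,b}-words in which both sorts of block occur cofinally and coinitially are ∼ₘ-equivalent.

*Proof.* (a) Write u = e₀⋯eₘ and v = fₘ⋯f₀. In either word, let D_d be the interval from the start of e_d to the end of f_d. We prove by induction on d ≤ m that a formula of depth at most d has the same value:

(i) at corresponding points of u, and of v, in the two words;

(ii) at all copies of a given point of a, or of b, that lie in D_d in either word.

The case d = m gives (a), and the case d = 0 is clear. By symmetry, consider χ = φ U ψ with φ, ψ of depth at most d < m. At points of v, claim (i) is immediate.

*Case 1: φ holds throughout D_d.* Let c be the statement that some point of v satisfies ψ while all earlier points of v satisfy φ. By (i), c has the same value in both words. By (ii), if ψ occurs in D_d then it occurs in f_d.

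Hence χ holds at a point of D_{d+1} exactly when c holds. It holds at a point of u exactly when there is a witness in u, or else φ holds on the rest of u and c holds. Both claims follow.

*Case 2: φ fails somewhere in D_d.* By (ii), it fails in e_{d+1} and in f_d. So all witnesses for points of e₀⋯e_d lie in u, which gives (i) at those points.

Let t ∈ D_{d+1}. We claim that if t has a witness, it has one in its own block. A witness s in a later block lies in D_d. By periodicity, φ holds throughout the blocks of t and s. Since φ fails in every block of one sort in D_d, these two blocks are of the same sort. So ψ occurs in the block of t, and by periodicity it occurs there after t. This proves the claim, which gives (ii) and the rest of (i).

(b) Prove (ii) alone, with D_d the whole word. If φ holds everywhere, then χ holds everywhere or nowhere, according to whether ψ is realised. Otherwise the argument of Case 2 applies. ∎

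## 3. Where Until and Since can fail

Fix a TL formula P and integers m ≥ 0 and ℓ ≥ 3.

A *run* of a word is a component of P or of ¬P. Its *value* is the truth value of P on it. Between two runs of one value lies a run of the other value. Hence a convex set of at least i runs contains i runs of alternating values. "Successor" and "predecessor" always mean immediate ones. The homogeneity and the ∼ₘ-class of a run refer to the run as a word on its own.

Let κ = (κ₁,κ₀) be a pair of ∼ₘ-classes.

- A *κ-band* is a maximal nonempty interval consisting of m-homogeneous runs, in which the P-runs have class κ₁ and the ¬P-runs have class κ₀.
- Its *zone* is obtained by deleting its first and last runs, where these exist.
- Consider the runs of the zone having at least ℓ runs of the zone on each side. If there are at least two, their union is a *κ-core* and the zone is *active*.

Distinct zones are disjoint. Indeed, if two zones share a run, both bands extend to its left. So the bands share runs of both values, have the same κ, and coincide. Every core is an interval without endpoints and contains runs of both values.

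These notions are TL-definable. Relativisation defines the type of a point within its run, and hence the class and the homogeneity of the run. So the κ-bands are the components of a TL formula. For fixed i, "at least i runs of the band lie to the left" is expressed by asking for a sequence of points in the band with alternating values of P, and likewise on the right.

Thus there are TL formulas δ_κ defining the union of the κ-cores. Put δ = ⋁_κ δ_κ.

**Lemma 5.** There are TL formulas ν⁺ and ν⁻ that agree, in every word, with N⁺P and N⁻P at all points outside cores.

*Proof.* By symmetry, we must decide whether a P-run R outside the cores has a successor.

For an (m+1)-type τ, let β_τ say: "the current run, as a word on its own, realises τ, but not at the current point". No β_τ holds throughout a run.

Suppose a run Y is not m-homogeneous. We claim that, for some y ∈ Y and some τ, the formula β_τ holds at all points of Y after y. Otherwise every (m+1)-type realised in Y occurs after every point of Y. If a realised m-type σ were missing before some point, then H¬σ would hold at that point, and hence somewhere after every point. This contradicts the realisation of σ. So Y would be m-homogeneous, which proves the claim. Its mirror image holds too.

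Say that R *passes* if, for some τ, one of

  (¬P ∨ β_τ) U ¬P,  (P ∨ β_τ) U ¬P

holds at some point of R. This is TL-definable.

If R has no successor, then whole runs of both values lie between R and any later point, so R does not pass. If R has a successor X, and R or X is not m-homogeneous, the claim shows that R passes. Therefore R has a successor if and only if R passes, or R has a successor within some band.

Let Z be a band containing R. Since R is outside the cores, it has at most ℓ+1 runs of Z on one side.

- If this side is the right, R has a successor in Z exactly when some run of Z lies to its right.
- If R has exactly i ≤ ℓ+1 runs of Z on its left, it has a successor in Z exactly when some run of Z has exactly i+1 runs of Z on its left.

These finitely many conditions are TL-definable. ∎

We next define an induction parameter. The argument uses the standard ideal structure of finite aperiodic monoids.

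Let r be the depth of P. By Lemma 1, the ∼ᵣ-classes [M] of unmarked words form a finite monoid 𝕊. By (F1), there is n with xⁿ = x^{n+1} for all x ∈ 𝕊. Say that x *divides* y if y ∈ 𝕊x𝕊.

The *height* of M is the number of divisors of [M]. It lies between 1 and |𝕊|, depends only on [M], and does not increase on passing to an interval.

**Lemma 6.** If m ≥ r, every run of an active zone of M has smaller height than M.

*Proof.* First note:

  if xzx divides x, then xzx = x.  (1)

Indeed, let x = pxzxq. Then x = pⁿx(zxq)ⁿ, so px = x. Symmetrically xq = x. Hence x = xzx.

An active zone contains three runs X₁ < X₂ < X₃ of any prescribed value, all with the same class x ∈ 𝕊. Write

  M = L X₁ V X₃ L′, with V = V₁X₂V₂.

Then P is not constant on V.

Suppose X₂ has the same height as M. Then [M] divides x. So X₂ ∼ᵣ N for some word of the form N = K X₁ V X₃ K′. Replace X₂ by N to get

  M′ = L (X₁V₁K X₁) V (X₃K′V₂X₃) L′.

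By Lemma 1, M′ ∼ᵣ M, and P is constant on N in M′. In particular, P is constant on the displayed V.

The class of each bracketed word has the form xzx. It divides [M′] = [M], and hence divides x. By (1), it equals x. Lemma 1 now shows that P has the same values on the displayed V in M′ as on V in M. This is a contradiction. ∎

The *cost* of a finite set of TL⁺ formulas is the number of its distinct subformulas with main connective N⁺ or N⁻. A set of positive cost has a subformula N^±P with P in TL.

## 4. Proof of Theorem 1

### Part (a)

We may assume that 𝒞 is closed under intervals. Regard flows as words with no atoms, and put ℓ = max(k,3).

By Lemma 2, choose a finite subformula-closed set Φ of atom-free TL⁺ formulas that contains, for each ≡ₖ-class of flows, a formula true exactly at the points of flows in that class.

**Claim.** Suppose that, over a class 𝒦 of flows, every member of Φ is equivalent to an atom-free TL formula of depth at most m. Let P be a TL formula and M a word with flow in 𝒞. If the flow of every run of every active zone of M lies in 𝒦, then throughout M,

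  N^±P is equivalent to (¬δ ∧ ν^±) ∨ (δ ∧ P).  (2)

To prove this, consider the runs of one value in an active zone. As flows, they are m-homogeneous and pairwise ∼ₘ-equivalent. So they are Φ-homogeneous and realise the same Φ-types. By Lemma 3 and the choice of Φ, they are all ≡ₖ-equivalent to a single A^ζ.

The zone is therefore a k-zebra. It is not broken, so every run of its core has a successor and a predecessor. Together with Lemma 5, this gives (2).

We now prove the following by induction on j.

> If 𝒦 ⊆ 𝒞 is closed under intervals, and Φ is equivalent over 𝒦, formula by formula, to a set of cost at most j, then Φ is so equivalent to a set of TL formulas.

The case of cost 0 is trivial. Otherwise pick a subformula N^±P of the given set with P in TL. Let 𝒦_h consist of the members of 𝒦 of height at most h. This class is closed under intervals. We prove the conclusion for 𝒦_h by an inner induction on h, starting with 𝒦₀ = ∅.

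Suppose TL formulas of depth at most m suffice over 𝒦_{h−1}, where we may take m ≥ r. By Lemma 6 and the Claim, (2) holds over 𝒦_h. Substituting (2) lowers the cost, so the outer induction hypothesis applies to 𝒦_h. Since 𝒦_{|𝕊|} = 𝒦, both inductions are complete.

Taking 𝒦 = 𝒞, we can now apply the Claim to every TL formula P and every word with flow in 𝒞. So N⁺ and N⁻ can be eliminated from any formula, innermost first. Lemma 2 finishes the proof. ∎

### Part (b)

Suppose broken k-zebras occur in 𝒞 for all k. Let P be an atom, and suppose N⁺P and N⁻P are equivalent over 𝒞 to TL formulas of depth at most m. We may assume that P is their only atom. Put k = 2m+2.

We use the following observation.

**(∗)** Suppose an interval of a word is a sum of pieces of two sorts, ∼ₘ-equivalent respectively to a = A^ζ and b = B^ζ. If two pieces of the same sort each have k pieces of alternating sorts on both sides, then they contain points with the same m-type in the whole word.

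To see this, replace the pieces by a and b using Lemma 1. Then apply Lemma 4(a), where w and w′ extend from the first piece to the second and differ only in their marks.

Take a broken k-zebra ∑_{i∈I}Yᵢ in some T ∈ 𝒞. By symmetry, assume that an index i witnessing this has colour 1 and no successor. Infinitely many indices follow i, so we can choose j > i with at least k indices after j.

*Case 1: some i′ ∈ [i,j] of colour 1 has a successor.* Make P true exactly on the summands of colour 1. Then N⁺P is true throughout Y_{i′} and false throughout Yᵢ. This contradicts (∗).

*Case 2: there is no such i′.* Then the indices of colour 1 in [i,j] form an infinite dense order. Choose an increasing map q ↦ i_q from ℚ into them.

Call an irrational ρ *unfilled* if no index lies between {i_q : q < ρ} and {i_q : q > ρ}. Unfilled irrationals are dense, since otherwise ℝ would embed in I and hence in T. Each of them determines a cut of I.

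For unfilled ρ < ρ′, the summands between the two cuts have both colours cofinally and coinitially. By Lemmas 1 and 4(b), their sum is ∼ₘ-equivalent to D^ζ, where D = A₁^ζ A₀^ζ.

Choose unfilled irrationals

  ρ₀ < ρ₁ < ⋯ < ρ_{k+1} < ⋯ < σ₂ < σ₁,

with σₙ converging to ρ_{k+1}. They cut an interval of T into pieces arranged in order type (k+1)+ω∗, each ∼ₘ-equivalent to D^ζ.

Label the pieces alternately P and ¬P, with P on the (k+1)-st piece. Then N⁺P is false on that piece, and true on infinitely many later pieces. This again contradicts (∗). ∎

### Part (c)

Let σ have quantifier rank k, and put K = 2^{k+1}. By the Löwenheim–Skolem theorem, we need only consider countable models of σ. We claim that TL is expressively complete over them exactly when none contains a broken K-zebra. One direction is (a).

Conversely, suppose a countable model contains such a zebra, say with a witnessing index i that has no successor. Replace each summand by the corresponding A_c^ζ, choosing A_c countable. By (F1), the result is still a model of σ.

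Infinitely many indices follow i. If only finitely many precede it, their sum contains 2ᵏ consecutive copies of a pair of summands. By (F1), we can insert as many further copies as we like. In either case, countable models of σ contain broken k′-zebras for every k′, and (b) applies.

Finally, the existence of a model with a broken K-zebra is an FO satisfiability question. Use one atom for the interval and one for the colour. The ≡_K-classes of the form A^ζ can be listed, so (F2) decides the question. ∎

## 5. Examples

**Gaps of arbitrary rank.** For an ordinal α, let T_α be the sum of copies of ω indexed by α∗. A gap follows each copy with limit index. As α grows, these gaps have arbitrarily high Cantor–Bendixson rank.

Every nonempty interval of T_α meets a last copy of ω. So it has an endpoint, or it has a last point without a predecessor. This is a sentence of rank 4, and it is false in every A^ζ by periodicity. Hence there are no broken 4-zebras, and *TL is expressively complete over the class of all T_α.*

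**A sharp threshold.** *TL is expressively complete over the sum of α copies of ℤ if and only if α < ω+ω.*

If α ≥ ω+ω, the copies themselves form a broken k-zebra for every k. Suppose instead that α ≤ ω+n and k ≥ max(n,2). The summands of a k-zebra are unions of whole copies, so its index set is well ordered. Any limit index has fewer than n indices after it. So the zebra is not broken.

**Countable flows.** *TL is not expressively complete over any countable flow that embeds ℚ.*

Identify two points when the interval between them does not embed ℚ. The quotient is an infinite dense order. Colour its points by the ≡ₖ-classes of their fibres, and choose a nonempty open interval J with a minimal set of colours.

All nonempty intervals of J without endpoints are isomorphic as coloured orders. So their preimages are all ≡ₖ-equivalent to one flow A. Cutting J into such intervals in order type ℤ shows that A ≡ₖ A^ζ. Cutting it in order type (k+1)+ω∗ then gives a broken k-zebra.

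**The restriction in Theorem 1(b) is needed.** Let T be the sum, indexed by ℝ, of *cells* ℝ+ℤ. Its copies of ℝ and ℤ form a broken k-zebra for every k. Nevertheless, TL is expressively complete over T.

Take any TL formula P, with m = 1 and ℓ = 3. The flow of a 1-homogeneous run is one of the following:

- an open interval within a copy of ℝ;
- a whole copy of ℤ;
- a union of cells over an open real interval, which we call *large*.

These three kinds are pairwise ∼₁-inequivalent. A run of the first kind whose band continues to its right must reach the right end of its copy of ℝ, and symmetrically on the left.

A large run with at least two further runs of its band on the right would thus be followed by a whole ℝ and a whole ℤ as runs. That gives three classes in one band, which is impossible.

So every core run is a whole copy of ℝ or ℤ, and has no large neighbour. It has a successor exactly when it is a copy of ℝ, and a predecessor exactly when it is a copy of ℤ. The formula ⊥ U ⊤ distinguishes these cases. Lemmas 5 and 2 now give expressive completeness.

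## 6. Proof of Theorem 2

In this section words are countable. This loses nothing, because an equivalence of formulas valid on countable words is valid on all words.

Consider equivalence relations on marked and unmarked words that never relate a marked word to an unmarked one. Call such a relation ≈ *good* if:

- **(G1)** it is compatible with countable sums;
- **(G2)** it contains ≡ₖ for some k;
- **(G3)** there is p ≥ 1 such that, for all a = A^ζ and b = B^ζ, we have uwv ≈ uw′v whenever u and v are each a concatenation of p mixed words and w, w′ are matched.

By Lemmas 1 and 4, each ∼ₘ is good. We will show that TL formulas determine every good relation. The method is to replace each core by a perfectly alternating word.

### 6.1 Replacing a core

**Lemma 7.** Let ≈ be good and let ℓ ≥ 4p+1. Let Z be an {a,b}-word in which any two blocks of one sort have a block of the other sort between them. Write Z = ucv, where c consists of the blocks having at least ℓ blocks on each side, and suppose c is nonempty. Put W = (ab)^ζ. Then

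  ucv ≈ uWv.

This also holds with the same point of u or v marked on both sides, or with c and W marked so as to be matched.

*Proof.* Call an {a,b}-word *long* if it contains 4p+1 blocks of alternating sorts, not necessarily consecutive. A word with 2p such blocks is a concatenation of p mixed words. So, for long x and z and matched w, w′,

  xwz ≈ xw′z.  (3)

Relation (3) also holds when w, w′ are unmarked and a point of x or z is marked. Say x = x₁yx₂, where y is the marked block. One of x₁, x₂ contains 2p alternating blocks. If x₂ does, apply (G3) to x₂wz. If x₁ does, apply it to the matched pair yx₂w, yx₂w′.

Write c = c₁yc₂, where y is a block, chosen to contain the mark if the mark is in c. Both uc₁ and c₂v are long. Put g = (ab)^ℓ. By (3),

  Z ≈ u c₁ g (ab) g c₂ v,

where the middle ab carries the mark if y did. By symmetry, it remains to prove that uc₁g ≈ u(ab)^{ω∗}.

The word u has at most ℓ blocks. If it has exactly ℓ, it is long and (3) applies. Otherwise c has no first block. By countability we can then write c₁ = ⋯d₃d₂d₁ with every dᵢ long. By (3) and (G1),

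  c₁g ≈ ⋯(d₄ggd₃)(d₂ggd₁)g
   = ⋯(gd₅d₄g)(gd₃d₂g)(gd₁g)
   ≈ ⋯(gg)(gg)(gg) = (ab)^{ω∗}. ∎

### 6.2 Translating formulas back

Fix P, m and ℓ as in Section 3. For each κ, fix a word W_κ of the form C^ζ. Let M̂ be obtained from M by replacing every κ-core by a copy of W_κ. The *trace* of a formula on a κ-core is its truth set, evaluated in M̂, within that copy of W_κ.

A *translation* of φ over a class 𝒦 consists of a formula φ° and, for each κ, finitely many sets E ⊆ W_κ with formulas φ^{κ,E}. For every M ∈ 𝒦 we require:

- at points outside cores, φ° holds in M exactly when φ holds in M̂;
- the trace of φ on each κ-core is one of the listed sets;
- φ^{κ,E} holds at a point of a κ-core exactly when the trace of φ on that core is E.

**Lemma 8.** Atoms have TL translations. From translations of φ and ψ, one can build translations of their Boolean combinations, of φ U ψ and of φ S ψ with no new subformula beginning with N^±. One can build a translation of N⁺φ, or of N⁻φ, with just one such new subformula.

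*Proof.* Atoms and Boolean connectives are immediate. Put

  All(φ) = (¬δ ∧ φ°) ∨ ⋁_κ (δ_κ ∧ φ^{κ,W_κ}),

reading φ^{κ,W_κ} as ⊥ if W_κ is not listed. Put Some(φ) = ¬All(¬φ). By symmetry, consider χ = φ U ψ or χ = N⁺φ.

If the trace of φ on a core is not all of W_κ, then φ fails cofinally in that copy. The trace of χ is then a function of the traces of its arguments. This gives finitely many possibilities, each described by a Boolean combination of existing formulas.

If the trace of φ is all of W_κ, then χ is constant on the copy. We claim that its value on such copies, and at points outside cores, is computed in M by

  All(φ) U (Some(ψ) ∧ (δ → All(φ)))  if χ = φ U ψ,

  N⁺All(φ) ∧ [(All(φ) ∨ All(¬φ)) U All(¬φ)]  if χ = N⁺φ.

For U, a witness in a later copy forces φ to hold on an initial segment of that copy, and hence throughout it. Conversely, if a core witnesses the displayed formula, any ψ-point of its copy is a witness in M̂. Witnesses in the current core or copy also correspond, since cores have no last point and nonempty traces are cofinal.

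For N⁺, the displayed formula says that some interval [t,s] consists of a nonempty All(φ) part followed by a nonempty All(¬φ) part. In M̂, the formula N⁺φ makes the same assertion about φ and ¬φ. Such an interval of M̂ cannot enter a copy on which φ is nonconstant, because φ alternates infinitely often in each nonempty initial segment of that copy. So the two assertions are equivalent. ∎

### 6.3 The induction

Call a class of countable words *hereditary* if it is closed under intervals and, for some q, under ∼_q. A finite set Φ of formulas *determines ≈ on 𝒦* if the following holds: whenever M, M′ ∈ 𝒦 and points t ∈ M, t′ ∈ M′ agree on Φ, we have both (M,t) ≈ (M′,t′) and M ≈ M′.

**Proposition 9.** If ≈ is good and 𝒦 is hereditary, some finite set of TL formulas determines ≈ on 𝒦.

*Proof.* By (G2) and Lemma 2, some finite set Φ of TL⁺ formulas determines ≈ on 𝒦. We use induction on its cost, for all hereditary classes simultaneously. Cost 0 is trivial. Otherwise, by symmetry, let N⁺P be a subformula with P in TL, of depth r.

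The class 𝒦_h of members of 𝒦 of height at most h is hereditary. We prove the conclusion for 𝒦_h by an inner induction on h, starting from 𝒦₀ = ∅.

Suppose TL formulas of depth at most m determine ≈ on 𝒦_{h−1}, where we may take m ≥ q, r. Choose ℓ large enough for Lemma 7 to apply to both ≈ and ∼ₘ.

By Lemma 3, each ∼ₘ-class containing an m-homogeneous word has a representative of the form A^ζ. Fix these representatives. For each κ that can occur for a core, let a and b represent κ₁ and κ₀, and put W_κ = (ab)^ζ. This defines M̂.

Say that t ∈ M *corresponds* to t̂ ∈ M̂ in either of two cases:

- t = t̂ lies outside the cores;
- t lies in a P-run (respectively ¬P-run) of a core, t̂ lies in an a-block (respectively b-block) of its replacement, and the m-type of t within its run equals that of t̂ within its block.

Every point of either word corresponds to some point of the other, because cores contain runs of both values.

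**Step 1.** *For M ∈ 𝒦_h and corresponding t, t̂, we have M ≈ M̂ and (M,t) ≈ (M̂,t̂). The same holds with ∼ₘ in place of ≈.*

By Lemma 6, every run of an active zone lies in 𝒦_{h−1}. So does its representative, since 𝒦_{h−1} is closed under ∼ₘ. By the choice of m, the run and its representative are ≈-equivalent. This remains true when they are marked at points of the same m-type.

In each active zone, replace all runs by their representatives, apply Lemma 7, and then restore the runs outside the core. Each operation preserves both ≈ and ∼ₘ. The zones are disjoint, so (G1) allows us to do this in all of them at once. This proves Step 1.

It follows that M̂ ∈ 𝒦. It also follows that P keeps its values outside the cores, and holds exactly on the a-blocks of each replacement.

**Step 2.** *The formula N⁺P has a TL translation over 𝒦_h.*

Its trace on every core is the union of the a-blocks. Now let R be a P-run outside the cores.

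- If R has a successor outside the cores, it keeps that successor in M̂.
- If its successor is in a core, then in M̂ the run R is followed by W_κ and has no successor.
- If R is the last run, it remains last.
- Otherwise, each nonempty interval immediately after R either meets a core, or is unchanged and contains both values of P. So both values occur arbitrarily soon after R in M̂, and R still has no successor.

By Lemma 5, we may therefore take

  (N⁺P)° = ν⁺ ∧ ((¬δ) U (¬δ ∧ ¬P)).

**Step 3.** Translate all members of Φ over 𝒦_h, using Step 2 for N⁺P and Lemma 8 for every other subformula. Let Φ′ consist of the resulting formulas, together with P, the δ_κ, and TL formulas specifying the m-type of a point within its run. Then Φ′ has smaller cost than Φ.

Suppose M, M′ ∈ 𝒦_h, and t ∈ M and t′ ∈ M′ agree on Φ′. Either both points lie outside the cores, or both lie in κ-cores for the same κ. In the latter case, we can choose their corresponding points to be copies of the same point of W_κ.

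In either case the corresponding points agree on Φ. Since M̂ and M̂′ lie in 𝒦, they are ≈-equivalent, both unmarked and marked at those points. Step 1 gives M ≈ M′ and (M,t) ≈ (M′,t′).

Thus Φ′ determines ≈ on 𝒦_h, and the outer induction hypothesis applies to 𝒦_h. Heights are bounded, so both inductions are complete. ∎

### 6.4 Completing the proof

**Necessity of (Z).** Suppose φ is equivalent to a TL formula of depth m. By (F1) and Lemma 1, the relation ≈_φ contains both ≡ₖ and ∼ₘ. By (F1), we may raise the exponent in (Z) from n to n+m. Lemma 4(a) then gives (Z).

**Sufficiency of (Z).** We check that ≈_φ is good. Condition (G2) follows from (F1).

For (G1), suppose uᵢ ≈_φ vᵢ for all i. Replace each of these words by a fixed representative of its ≡ₖ-class. Only finitely many pairs (uᵢ,vᵢ) remain. Treat the pairs one at a time, switching all occurrences of a pair simultaneously. Each switch is a substitution into a context, so it preserves ≈_φ.

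For (G3), let p be the number of unmarked ≡ₖ-classes. If u is a concatenation of p mixed words, two of its p+1 partial products are ≡ₖ-equivalent. Repeating the part between them gives u ≡ₖ u′eⁿu″, where e is mixed and u′, u″ are {a,b}-words. Similarly, v ≡ₖ v′fⁿv″. Now apply (Z) to the matched pair u″wv′, u″w′v′.

By Proposition 9, finitely many TL formulas determine ≈_φ on all countable words. In particular, they determine the truth value of φ. So φ is equivalent to a Boolean combination of them.

**Decidability.** Treat the mark as an extra atom and work with ≡_{k+2}-classes. Both sides of (Z), placed in a context C, are built by a fixed sequence of substitutions from:

- the words A and B, and possibly a marked version of one of them;
- the index words of e, f, w and w′;
- the context C.

For example, a marked a-block has the form A^{ω∗}A′A^ω, where A′ is a marked copy of A. The class of A is computable from that of A′.

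The side conditions, such as being mixed or having exactly one mark or one hole, depend only on the classes of these words. By (F2), we can list all admissible tuples of classes and evaluate φ on both sides. So (Z) reduces to a finite computation.

Finally, let η say that the flow is dense and has no endpoints. This is TL-expressible at every point. By Cantor's theorem and the Löwenheim–Skolem theorem, φ is TL-definable over ℚ exactly when φ ∧ η is TL-definable over all flows. ∎
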